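\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Leg}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\kn}{\mathcal K^n}
\newcommand{\vol}{\mathrm{Vol}_n}
\newcommand{\gcf}{\mathrm{Cvx}_0(\R^n)}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Short Proof of the Santal\'o-type Inequality\\ for the $\J$ Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Florentin and Segal showed that the ratio
$s^\J(\varphi)=\int e^{-\J\varphi}/\int e^{-\varphi}$ of a geometric
convex function is extremized only by truncated gauges, and estimated
its extremal values. We give a short proof of their results, by writing
$s^\J(\varphi)$ as an average of the values of $s^\J$ on truncated
gauges. The proof also shows that the optimal truncation height is
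unique, and that the maximum is $\left(1+\frac{1-o(1)}{n}\right)n!$.
\end{abstract}

\section{Introduction}
For an origin symmetric convex body $K\subset\R^n$ with polar body
$K^\circ$, the product $\vol(K)\vol(K^\circ)$ is largest when $K$ is an
ellipsoid. This is the Blaschke-Santal\'o inequality \cite{Sant}, and
Bourgain and Milman \cite{BM} proved that it can be reversed up to a
factor $c^n$. Both results extend to convex functions, with
$\int e^{-\varphi}$ in place of volume and the Legendre transform
\[
(\Leg\varphi)(y)=\sup_{x\in\R^n}\left(\iprod{x}{y}-\varphi(x)\right)
\]
in place of polarity. See \cite{Ball,AKM} for the upper bound and
\cite{KM} for its reverse.

Let $\gcf$ be the class of geometric convex functions, that is, lower
semicontinuous convex functions $\varphi:\R^n\to[0,\infty]$ with
$\varphi(0)=0$. This class carries a second duality, the polarity
transform
\[
(\A\varphi)(x)=\inf\left\{z>0:\ \iprod{x}{y}\le 1+z\varphi(y)
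\mbox{ for all }y\in\R^n\right\},
\]
which goes back to Rockafellar \cite{Rock} and was studied by
Artstein-Avidan and Milman \cite{AM}. Santal\'o-type inequalities for
$\A$ appear in \cite{AS}, and a sharp one, for a different notion of
volume, in \cite{Art}. The transform $\J=\A\Leg$ is an order preserving
involution of $\gcf$, and Florentin and Segal \cite{FS} associated with
it the ratio
\[
s^\J(\varphi)=\frac{\int_{\R^n}e^{-\J\varphi}}{\int_{\R^n}e^{-\varphi}},
\]
where $\frac00$ and $\frac\infty\infty$ are read as $1$.

To state their results, write $\kn$ for the family of convex bodies
(compact convex sets with non-empty interior) in $\R^n$ containing the
origin, possibly on the boundary. For $K\in\kn$ and $a>0$, the
\emph{truncated gauge} $\psi_{K,a}$ equals $a\|\cdot\|_K$ on $K$ and
$+\infty$ off $K$, where $\|\cdot\|_K$ is the Minkowski functional of
$K$. We also need the power series
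\[
P(a)=P_n(a)=\sum_{k=1}^\infty\frac{a^k}{(n+1)(n+2)\cdots(n+k)}.
\]
The first theorem contains \cite[Theorem 1.1]{FS}, and in addition
identifies the optimal parameter.

\begin{thm}\label{Thm-extremizers}
Let $n\ge1$. The equation $P(a)P(1/a)=1$ has exactly one solution $a_n$
in $(0,1]$, and every $\varphi\in\gcf$ satisfies
\[
s^\J(\J\psi_{B_2^n,a_n})\le s^\J(\varphi)\le s^\J(\psi_{B_2^n,a_n}).
\]
The right inequality is an equality if and only if
$\varphi=\psi_{K,a_n}$ for some $K\in\kn$, and the left one if and only
if $\varphi=\psi_{K,1/a_n}$ for some $K\in\kn$. Furthermore, $na_n<1$
for all $n$, and $na_n\to1$ as $n\to\infty$.
\end{thm}

Let $\lambda_n$ be the maximum of $s^\J$ on $\gcf$. By
\cite[Theorem 1.2]{FS}, there are $c,C>0$ such that $\lambda_n/n!$ lies
between $1+\frac cn$ and $1+\frac Cn$ for large $n$. The second theorem
gives this with $C=1$ and any $c<1$.

\begin{thm}\label{Thm-asymp}
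For every $n\ge1$ we have $n!<\lambda_n<\left(1+\frac1n\right)n!$, and
\[
\lim_{n\to\infty}n\left(\frac{\lambda_n}{n!}-1\right)=1.
\]
\end{thm}

The proof in \cite{FS} symmetrizes $\varphi$ and bounds $s^\J$ a priori,
using the functional Santal\'o inequalities and their reverses. It then
counts the sign changes of $e^{-1/z}z^{-(n+2)}-\lambda_ne^{-z}$ in order
to pass to functions with two linear pieces, and solves the resulting
optimization problem in two parameters. Gilboa, Segal and Slomka
\cite{GSS} extended this method to scaled versions of $\J$. They
streamline it by working with the concave function
$z\mapsto\vol(\{\varphi\le z\})^{1/n}$, but keep the sign changes and
the two-parameter family. Li \cite{Li} noted that the existence of
extremizers also follows from compactness.

We replace these steps by two observations. First, the function
$z\mapsto\vol(\{\varphi\le z\})$ is a mixture of the corresponding
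functions of truncated gauges and their limits. Both integrals in $s^\J$
are linear in this function, so only one parameter remains. Second, the
critical points of the one-parameter problem are the solutions of
$P(a)P(1/a)=1$, and the left side is monotone on $(0,1]$ because $P$ has
positive coefficients. Beyond calculus and the identity
$\Leg\Leg\varphi=\varphi$, we use only the Brunn-Minkowski inequality
\cite[Theorem 7.1.1]{Sch}, without its equality case: for convex bodies
$K,T\subset\R^n$,
\[
\vol(K+T)^{1/n}\ge\vol(K)^{1/n}+\vol(T)^{1/n}.
\]

Some ingredients are borrowed. The level set formulas of Section
\ref{Sec-prelim} are known \cite{AM,FS}, and we reprove them. The
monotonicity behind Lemma \ref{lem-mixture} is the property that Kneser
\cite{Kne} and Stach\'o \cite{Sta} established for volumes of parallel
sets, and turning it into a mixture is the standard layer cake argument
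for monotone densities. The way we recover an extremizer from the
volumes of its level sets is used for untruncated gauges in \cite{GSS}.

\section{Preliminaries - level sets and truncated gauges}\label{Sec-prelim}
For $\varphi\in\gcf$ and $z>0$ put
\[
L_z(\varphi)=\{x\in\R^n:\ \varphi(x)\le z\},\qquad
v(z)=\vol(L_z(\varphi)).
\]
The sets $L_z(\varphi)$ are closed and convex, and they determine
$\varphi$. Since $\varphi$ is convex and $\varphi(0)=0$,
\begin{equation}\label{eq-nested}
\theta L_z(\varphi)\subseteq L_{\theta z}(\varphi)\subseteq L_z(\varphi),
\qquad 0<\theta\le1.
\end{equation}

\begin{lem}\label{lem-levels}
For $\varphi\in\gcf$ and $z>0$ we have
$L_z(\J\varphi)=zL_{1/z}(\varphi)$. Consequently,
\begin{equation}\label{eq-integrals}
\int_{\R^n}e^{-\varphi}=\int_0^\infty v(z)e^{-z}dz,\qquad
\int_{\R^n}e^{-\J\varphi}=\int_0^\infty z^nv(1/z)e^{-z}dz.
\end{equation}
\end{lem}
\begin{proof}
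By the definition of $\A$, the inequality $(\A\Leg\varphi)(x)\le z$
means that $\iprod{x/z}{y}-(\Leg\varphi)(y)\le1/z$ for all $y$. As
$\Leg\Leg\varphi=\varphi$, this says that $\varphi(x/z)\le1/z$. For
\eqref{eq-integrals}, write
$e^{-\varphi(x)}=\int_{\varphi(x)}^\infty e^{-z}dz$ and change the order
of integration, and do the same for $\J\varphi$.
\end{proof}

By \eqref{eq-nested}, both $v(z)$ and $z^nv(1/z)$ lie between
$\min\{1,z\}^nv(1)$ and $\max\{1,z\}^nv(1)$. If $v(1)$ is $0$ or
$\infty$, then both integrals in \eqref{eq-integrals} equal $v(1)$, so
$s^\J(\varphi)=1$. Otherwise both are positive and finite, every
$L_z(\varphi)$ belongs to $\kn$, and we call $\varphi$
\emph{non-degenerate}.

The level sets of a truncated gauge are
\begin{equation}\label{eq-psi-levels}
L_z(\psi_{K,a})=\min\{z/a,1\}\,K.
\end{equation}
Hence $\J\psi_{K,a}=\psi_{K/a,1/a}$ by Lemma \ref{lem-levels}, and for
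$\psi_{K,a}$ the function $v(z)$ is a multiple of $\min\{z,a\}^n$. For
$a\in[0,\infty]$, we substitute $\min\{z,a\}^n$ for $v(z)$ in
\eqref{eq-integrals} and define
\[
M(a)=\int_0^\infty\min\{z,a\}^ne^{-z}dz,\qquad
N(a)=\int_0^\infty z^n\min\{1/z,a\}^ne^{-z}dz.
\]
Set $G(a)=N(a)/M(a)$ for $a\in(0,\infty]$, and $G(0)=n!$. Then $N=GM$ on
all of $[0,\infty]$, and $G(\infty)=1/n!$. For $0<a<\infty$ we have
$N(a)=a^nM(1/a)$, so for every $K\in\kn$,
\begin{equation}\label{eq-G}
s^\J(\psi_{K,a})=G(a)=\frac{a^nM(1/a)}{M(a)},\qquad
s^\J(\J\psi_{K,a})=G(1/a)=\frac1{G(a)}.
\end{equation}

\section{Characterization of the extremizers of $s^\J$}
The following lemma reduces Theorem \ref{Thm-extremizers} to the study
of $G$.

\begin{lem}\label{lem-mixture}
Let $\varphi\in\gcf$ be non-degenerate. There are $v_0\ge0$ and a
non-increasing function $h:(0,\infty)\to[0,\infty]$ such that
\begin{equation}\label{eq-mixture}
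v(z)=v_0+\int_0^\infty\min\{z,h(\tau)\}^n\,d\tau,\qquad z>0.
\end{equation}
\end{lem}
\begin{proof}
For $y,z>0$ and $0<\theta<1$, convexity gives
$(1-\theta)L_y(\varphi)+\theta L_z(\varphi)\subseteq
L_{(1-\theta)y+\theta z}(\varphi)$. By the Brunn-Minkowski inequality,
the non-decreasing function $r=v^{1/n}$ is concave on $(0,\infty)$. Thus
its right derivative $r'$ is non-negative and non-increasing. So is
$r(z)/z$, by \eqref{eq-nested}, and therefore so is
\[
q(z)=\left(\frac{r(z)}{z}\right)^{n-1}r'(z).
\]
For $\tau>0$, the set $\{z:q(z)>\tau\}$ is then an interval with
endpoints $0$ and $h(\tau)$, where $h(\tau)=0$ if the set is empty. The
function $v=r^n$ is locally Lipschitz on $(0,\infty)$, with
$v'(z)=nz^{n-1}q(z)$ almost everywhere. Putting $v_0=v(0^+)$ and using
Tonelli's theorem, we get
\[
v(z)-v_0=\int_0^znt^{n-1}q(t)\,dt
=\int_0^\infty\int_0^{\min\{z,h(\tau)\}}nt^{n-1}\,dt\,d\tau,
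\]
which is \eqref{eq-mixture}.
\end{proof}

Next we locate the extrema of $G$. We shall use the bounds
\begin{equation}\label{eq-P-bounds}
\frac a{n+1}<P(a)<\frac a{n+1-a},\qquad 0<a<n+1,
\end{equation}
which compare $P(a)$ with its first term and with a geometric series.

\begin{lem}\label{lem-G}
The equation $P(a)P(1/a)=1$ has exactly one solution $a_n$ in $(0,1]$,
and $a_n<1/n$. On $[0,\infty]$, the function $G$ attains its maximum
only at $a_n$ and its minimum only at $1/a_n$.
\end{lem}
\begin{proof}
For $0<a<\infty$ we have
\[
M(a)=\int_0^anz^{n-1}e^{-z}dz
=n!\,e^{-a}\sum_{j=n}^\infty\frac{a^j}{j!}
=a^ne^{-a}(1+P(a)).
\]
The first equality is an integration by parts, and the second is checked
by differentiating. Hence $G(a)=e^aM(1/a)/(1+P(a))\to n!$ as $a\to0$,
and by \eqref{eq-G} the function $G$ is continuous on $[0,\infty]$. We
also get $aM'(a)/M(a)=n/(1+P(a))$, so \eqref{eq-G} shows that
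$D=D_n=(\log G)'$ is given by
\begin{equation}\label{eq-D}
D(a)=\frac na\left(\frac{P(a)}{1+P(a)}-\frac1{1+P(1/a)}\right).
\end{equation}
Thus $D(a)$ has the sign of $P(a)P(1/a)-1$. If $p_k>0$ are the
coefficients of $P$, then
\[
P(a)P(1/a)=\sum_{k\ge1}p_k^2+
\sum_{j>k\ge1}p_jp_k\left(a^{j-k}+a^{k-j}\right).
\]
This expression is unchanged when $a$ is replaced by $1/a$, is strictly
decreasing on $(0,1]$, and tends to $\infty$ as $a\to0$. By
\eqref{eq-P-bounds},
\[
P(1/n)P(n)<\frac n{n^2+n-1}\le1.
\]
So there is exactly one solution $a_n\in(0,1]$, it satisfies $a_n<1/n$,
and
\begin{equation}\label{eq-signs}
D>0\mbox{ on }(0,a_n)\cup(1/a_n,\infty),\qquad
D<0\mbox{ on }(a_n,1/a_n).
\end{equation}
Since $G(1/a_n)<G(\infty)=1/n!\le n!=G(0)<G(a_n)$, the lemma follows.
\end{proof}

One more limit supplies all the asymptotics we need.

\begin{lem}\label{lem-limit}
For each fixed $t\in(0,1)$ we have $D_n(t/n)\to1$ as $n\to\infty$.
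\end{lem}
\begin{proof}
By \eqref{eq-P-bounds}, $n^2P_n(t/n)\to t$. Keeping only the term
$k=\lceil\sqrt n\,\rceil$ of the series gives
\[
P_n(n/t)\ge\left(\frac n{t(n+k)}\right)^k.
\]
The base tends to $1/t>1$, so $n^2/P_n(n/t)\to0$. Now put $a=t/n$ in
\eqref{eq-D}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm-extremizers}.}
By \eqref{eq-G}, the inequalities to be proved are
\begin{equation}\label{eq-goal}
G(1/a_n)\le s^\J(\varphi)\le G(a_n),
\end{equation}
and the functions $\psi_{K,1/a_n}$ and $\psi_{K,a_n}$ give equality on
the left and on the right respectively. As $G(1/a_n)<1<G(a_n)$, both
inequalities are strict for degenerate $\varphi$.

Let $\varphi$ be non-degenerate. Inserting \eqref{eq-mixture} into
\eqref{eq-integrals}, and using Tonelli's theorem and $N=GM$, we obtain
\[
s^\J(\varphi)=
\frac{G(0)\,v_0+\int_0^\infty G(h(\tau))\,M(h(\tau))\,d\tau}
{v_0+\int_0^\infty M(h(\tau))\,d\tau},
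\]
where the denominator is $\int e^{-\varphi}\in(0,\infty)$. Thus
$s^\J(\varphi)$ is a weighted average of values of $G$, and
\eqref{eq-goal} follows from Lemma \ref{lem-G}.

Suppose that $s^\J(\varphi)=G(a)$, where $a$ is $a_n$ or $1/a_n$. This
extreme value of $G$ is attained only at $a$, so all the weight must be
placed there. Since $M>0$ on $(0,\infty]$, this means that $v_0=0$ and
$h(\tau)\in\{0,a\}$ for almost every $\tau$. By \eqref{eq-mixture},
\[
v(z)=\min\{z/a,1\}^n\,\vol(K),\qquad\mbox{where }K=L_a(\varphi)\in\kn.
\]
By \eqref{eq-nested}, $L_z(\varphi)$ contains $\min\{z/a,1\}K$. These
two convex bodies have the same volume, so they coincide for every
$z>0$. Comparing with \eqref{eq-psi-levels} gives $\varphi=\psi_{K,a}$.

Finally, fix $t\in(0,1)$. For large $n$, Lemma \ref{lem-limit} gives
$D_n(t/n)>0$, and then $t/n<a_n$ by \eqref{eq-signs}. As $t$ is
arbitrary and $na_n<1$, we conclude that $na_n\to1$.
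\qed

\section{Sharp asymptotics for the maximum of $s^\J$}
We have shown that $\lambda_n=G(a_n)$. Since $G(0)=n!$, this value can
be estimated by integrating $D_n$ over $(0,a_n)$.

\medskip
\noindent{\bf Proof of Theorem \ref{Thm-asymp}.}
The upper bound in \eqref{eq-P-bounds} is equivalent to
$\frac{P(a)}{1+P(a)}<\frac a{n+1}$. Together with \eqref{eq-D} and
\eqref{eq-signs}, it shows that $0<D_n<\frac n{n+1}$ on $(0,a_n)$.
Recalling that $na_n<1$, we get
\[
0<\log\frac{\lambda_n}{n!}=\int_0^{a_n}D_n(a)\,da
<\frac1{n+1}<\log\left(1+\frac1n\right),
\]
which is the first assertion. The substitution $a=t/n$ gives
\[
n\log\frac{\lambda_n}{n!}
=\int_0^1\mathbf 1_{\{t<na_n\}}\,D_n(t/n)\,dt.
\]
The integrand lies in $[0,1]$. It tends to $1$ at every $t\in(0,1)$, by
Lemma \ref{lem-limit} and the fact that $na_n\to1$. By bounded
convergence $n\log(\lambda_n/n!)\to1$, and hence
$n(\lambda_n/n!-1)\to1$.
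\qed

\end{document}
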